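\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\def\<{\langle}
\def\>{\rangle}
\def\proof{\noindent{\it Proof: }}
\def\qed{\hfill$\square$\par\medskip}

\begin{document}
\title{Mean curvature along nullity foliations\\ of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider an $n$-dimensional submanifold of codimension $p$ in a space form, with a totally geodesic distribution of rank $d\geq1$ inside its relative nullity. Suppose that the length of the mean curvature vector is positive and constant along the leaves. For $d=n-2\geq2$, Kanellopoulou and Vlachos showed that the submanifold is locally a Euclidean cylinder. We treat every value of $k=n-d$. In hyperbolic space there are no such submanifolds. In the sphere they satisfy $d\leq p-1$ and $d<2k^{2/3}$, and one family of examples shows that the first bound and the exponent in the second are optimal. In Euclidean space the cylinder theorem fails for all $k\geq3$ and $d\geq1$, even for hypersurfaces with complete leaves. However, it does extend to $k=3$ for hypersurfaces of constant mean curvature.
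\end{abstract}

\section{Introduction}

Let $f\colon M^n\to\Q_c^{n+p}$ be an isometric immersion of a connected manifold into the simply connected space form of curvature $c\in\{-1,0,1\}$. The kernel $\Delta_f(x)$ of its second fundamental form $\alpha^f$ at $x$ is the \emph{relative nullity} subspace. Its dimension $\nu(x)$ is the \emph{index of relative nullity} of Chern and Kuiper \cite{CK}. By a \emph{nullity distribution} of $f$ we mean any smooth totally geodesic distribution $D$ with $D(x)\subseteq\Delta_f(x)$ for all $x$. We denote its rank by $d$ and its corank by $k=n-d$. The \emph{mean curvature} of $f$ is the function $H=\|\tr\alpha^f\|/n$.

The basic example is a \emph{$d$-cylinder} $g\times\mathrm{id}_{\R^d}$ in Euclidean space. Its Euclidean factor defines a nullity distribution along which $H$ is constant. Classical characterizations of cylinders, such as Hartman's \cite{Ha}, require completeness. Locally, even minimal submanifolds with $\nu=n-2$ form a large class, described by Dajczer and Florit \cite{DF}.

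Kanellopoulou and Vlachos \cite[Th.~1]{KV} found a local characterization in the nonminimal case. They proved that if $k=2$, $d\geq2$ and $H$ is positive and constant along each leaf, then $c=0$ and $f$ is locally a $d$-cylinder. They also described the exceptions for $k=2$ and $d=1$, which lie in spheres and have codimension at least two. Their proofs rest on explicit computations in the plane bundle $D^\perp$, and we know of no extension to higher corank.

The purpose of this paper is to remove the restriction on the corank. We begin with nonflat ambient spaces, where an assumption on a single leaf is enough.

\begin{theorem}\label{main}
Let $f\colon M^n\to\Q_c^{n+p}$, $c\neq0$, be an isometric immersion with a nullity distribution of rank $d\geq1$ and corank $k$. If the mean curvature is a positive constant along some leaf, then
$$
c=1,\qquad d\leq p-1\qquad\text{and}\qquad d<2k^{2/3}.
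$$
More precisely, $k\geq j_0\lceil (d+1)/2\rceil$, where $j_0$ is the least positive integer with $j_0(j_0+1)\geq d+3$.
\end{theorem}

In particular, $k\leq3$ forces $d=1$. For $k=2$ this is the nonflat part of \cite[Th.~1]{KV}. The proof converts the hypothesis into a representation of a quadratic form as a sum of squares of rational functions, to which theorems of Cassels and Pfister apply.

If the leaves are complete and $c=1$, a theorem of Ferus \cite{Fe} bounds $d$ by the Radon--Hurwitz number of $k$, which grows at most logarithmically. No such bound holds in our local setting. In fact, Theorem \ref{main} has the following converse.

\begin{theorem}\label{sphere}
There is an absolute constant $C$ with the following property. Whenever $d\geq1$, $p\geq d+1$ and $k\geq Cd^{3/2}$, there is an isometric immersion $f\colon M^{d+k}\to\Sf^{d+k+p}$ with a nullity distribution of rank $d$, such that the mean curvature is positive and constant along every leaf.
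\end{theorem}

Thus the largest rank that occurs in codimension $p\geq2$ is exactly $p-1$, and the largest rank that occurs in corank $k$ has order exactly $k^{2/3}$. We do not determine the best constant. In these examples $D$ is a proper subbundle of the relative nullity.

In Euclidean space, corank two turns out to be the exact limit of the cylinder theorem, whatever the rank and the codimension are.

\begin{theorem}\label{euclid}
For all $k\geq3$ and $d\geq1$ there is a hypersurface $f\colon M^{d+k}\to\R^{d+k+1}$ with $\nu=d$ and complete relative nullity leaves, whose mean curvature is positive and constant along every leaf, and which is not a $d$-cylinder on any open subset. If $d<k$, it is not even a $1$-cylinder on any open subset.
\end{theorem}

We turn to submanifolds whose mean curvature is constant.

\begin{corollary}\label{cmc}
Let $f\colon M^n\to\Q_c^{n+p}$ have constant mean curvature $H>0$.

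(i) If $c=-1$, then $\nu=0$ on an open dense subset. If also the sectional curvature of $M^n$ is at most $-1$, then $n\leq2p$.

(ii) If $c=1$, then $\nu\leq p-1$ and $\nu<2(n-\nu)^{2/3}$ on an open dense subset. If also the sectional curvature of $M^n$ is at most $1$, then $n\leq2p+\min\{p-1,\,2(2p)^{2/3}\}$.
\end{corollary}

Under the curvature assumption in (i), the bound $n<2p^2+3p$ was obtained in \cite[Cor.~1]{CFGMS} for complete $M^n$. The dimension bounds for $p=1$ are in \cite[Cor.~5]{KV}. For closed hypersurfaces of $\Sf^4$ with nullity, see \cite{LO}.

Our last result weakens the assumption $\nu\geq n-2$ of \cite[Cor.~4]{KV}; see also \cite{DG}.

\begin{theorem}\label{three}
Let $f\colon M^n\to\Q_c^{n+1}$, $n\geq4$, be a hypersurface with constant mean curvature $H>0$ and $\nu\geq n-3$ everywhere. Then $c=0$ and $f$ is locally an $(n-3)$-cylinder.
\end{theorem}

By Theorem \ref{euclid}, constancy of $H$ along the leaves would not suffice here. The statement also fails in codimension two, as the product of a circle with the cone over the minimal Clifford torus shows. We leave open whether every Euclidean hypersurface with constant $H>0$ and $\nu\geq1$ is locally a cylinder.

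Section 2 expresses the mean curvature along a leaf by rational functions, and Section 3 contains the algebra needed to study them. Theorems \ref{main}, \ref{sphere} and \ref{euclid} are proved in Sections 4, 5 and 6, respectively. Section 7 deals with constant mean curvature.

\section{Nullity distributions}

Let $D$ be a nullity distribution of $f\colon M^n\to\Q_c^{n+p}$. Its \emph{splitting tensor} assigns to $T\in D$ the endomorphism $C_TX=-(\nabla_XT)_{D^\perp}$ of $D^\perp$. We regard the shape operators $A_\xi$ as endomorphisms of $D^\perp$ too. Along a geodesic in a leaf with unit tangent $T$, and for a parallel normal field $\xi$, one has
\begin{equation}\label{ode}
\nabla_TC_T=C_T^2+cI,\qquad \nabla_TA_\xi=A_\xi C_T;
\end{equation}
see \cite{DT} or \cite[Sec.~2]{KV}. In particular, $A_\xi C_T$ is symmetric.

Fix $x\in M^n$ and an orthonormal basis $T_1,\dots,T_d$ of $D(x)$, and write $C_i=C_{T_i}$. For $t=(t_0,\dots,t_d)$ and a normal vector $\xi$ at $x$, set
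$$
P(t)=t_0I-\sum_{i=1}^dt_iC_i,\qquad h_\xi(t)=\tr\big(A_\xi P(t)^{-1}\big).
$$
Each $h_\xi$ is a real rational function, homogeneous of degree $-1$.

\begin{lemma}\label{rational}
Suppose that $c=\pm1$ and that $H$ is constant along the leaf through $x$. Then any orthonormal basis $\xi_1,\dots,\xi_p$ of the normal space at $x$ satisfies
\begin{equation}\label{sos}
\sum_{s=1}^ph_{\xi_s}^2=\frac{n^2H(x)^2}{t_0^2+c(t_1^2+\dots+t_d^2)}.
\end{equation}
\end{lemma}

\proof
We integrate \eqref{ode} as in \cite[Prop.~1]{CFGMS}. Take the geodesic with unit initial velocity $T\in D(x)$, and trivialize $D^\perp$ and the normal bundle along it by parallel transport. Let $J$ solve $J'=-C_TJ$ with $J(0)=I$. By \eqref{ode}, $J''=-cJ$ and $(A_\xi J)'=0$. Hence $J(\tau)=P(t)$, where $t=(\cos\tau,\sin\tau\,T)$ if $c=1$ and $t=(\cosh\tau,\sinh\tau\,T)$ if $c=-1$, and the trace of $A_\xi$ at time $\tau$ is $h_\xi(t)$.

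Thus \eqref{sos} holds near $(1,0,\dots,0)$ on the quadric where its denominator equals one. Both sides are homogeneous of degree $-2$, so they agree on an open set and hence identically. \qed

\section{Auxiliary results}

Let $Q=t_0^2+\dots+t_d^2$. We need two classical facts, which can also be found in \cite[Ch.~IX, XI]{La}.

\begin{proposition}\label{CP}
(i) {\rm(Cassels \cite{Ca})} $Q$ is not a sum of $d$ squares in $\R(t_0,\dots,t_d)$.

(ii) {\rm(Pfister \cite{Pf})} In the field of fractions of $\R[t_0,\dots,t_d]/(Q)$, the least number of squares with sum $-1$ is the largest power of two not exceeding $d$. In particular, it is at least $(d+1)/2$.
\end{proposition}

For the rest of this section let $d\geq2$, so that $Q$ is irreducible over $\C$. A \emph{module} is a finite-dimensional complex vector space $V$ with $d$ endomorphisms $C_1,\dots,C_d$. Define $P_V(t)$ as above and put $\delta_V=\det P_V$. This nonzero polynomial is multiplicative in exact sequences, and $\delta_{V^*}=\delta_V$. We call a simple module $V$ \emph{focal} if $Q$ divides $\delta_V$. Thus a module $V$ has no focal composition factor exactly when $Q\nmid\delta_V$.

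\begin{lemma}\label{size}
A focal module has dimension at least $(d+1)/2$.
\end{lemma}

\proof
Write $\delta_V=Q^eR$ with $e\geq1$ and $Q\nmid R$. Choose $t^0\in\C^{d+1}$ with $Q(t^0)=0\neq R(t^0)$, and a nonzero $v\in\ker P_V(t^0)$. The linear space $\Lambda=\{t:P_V(t)v=0\}$ contains $t^0$ and has dimension at least $d+1-\dim V$. The polynomial $\delta_V$ vanishes identically on $\Lambda$ but $R$ does not. So $\Lambda$ is isotropic for $Q$, and $\dim\Lambda\leq(d+1)/2$. \qed

A bilinear pairing $\beta\colon V\times V'\to\C$ of modules is \emph{invariant} if $\beta(C_iX,Y)=\beta(X,C_iY)$ for all $i$. Equivalently, it defines a homomorphism $V\to V'^*$. A rational function is \emph{regular along $Q$} if it can be written with a denominator not divisible by $Q$.

It is a known principle that several independent second fundamental forms force the focal hypersurface $\delta_V=0$ to be reducible or nonreduced; see \cite{AG}. We need the following quantitative version.

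\begin{lemma}\label{count}
Let $V$ be a module with $j$ focal composition factors, counted with multiplicity. The space of symmetric invariant forms on $V$ has a subspace of codimension at most $j(j+1)/2$ all of whose elements $\beta$ have the following property: $\beta(P_V(t)^{-1}X,Y)$ is regular along $Q$ for all $X,Y\in V$.
\end{lemma}

\proof
Let $0=V_0\subset\dots\subset V_l=V$ be a composition series, and let $\mathcal I$ be the set of $i$ such that $V_i/V_{i-1}$ is focal. For $i\in\mathcal I$, choose a submodule $F_i\subseteq V_i$ that is minimal among those not contained in $V_{i-1}$. Every proper submodule of $F_i$ lies in $V_{i-1}$, so every nonzero quotient of $F_i$ maps onto $V_i/V_{i-1}$. Consequently, an invariant pairing of $F_i$ with a module without focal factors is zero.

Let $G_s$ be the sum of the $F_i$ with $i\in\mathcal I$ and $i\leq s$. Since $V_i=V_{i-1}+F_i$ for $i\in\mathcal I$, the module $V_s/G_s$ has no focal factor. Hence every invariant form $\beta$ on $V$ satisfies
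\begin{equation}\label{spread}
\beta(F_i,G_s)=0\quad\Longrightarrow\quad\beta(F_i,V_s)=0.
\end{equation}

List the $j(j+1)/2$ pairs $i\leq i'$ in $\mathcal I$ so that $i+i'$ is nondecreasing. We impose the conditions $\beta(F_i,F_{i'})=0$ in this order on symmetric invariant forms. Suppose that $\beta$ satisfies those preceding $(i,i')$. Then \eqref{spread} and symmetry give
$$
\beta(F_i,V_{i'-1})=0=\beta(V_{i-1},F_{i'}).
$$
So the restriction of $\beta$ to $F_i\times F_{i'}$ comes from an invariant pairing of the simple modules $V_i/V_{i-1}$ and $V_{i'}/V_{i'-1}$. By Schur's lemma, such pairings form a space of dimension at most one. Therefore each step lowers the dimension by at most one.

The forms that remain at the end vanish on $G_l\times G_l$, hence on $G_l\times V$ by \eqref{spread}. They descend to $V/G_l$, where $P(t)^{-1}$ is regular along $Q$ by Cramer's rule. \qed

\section{Submanifolds of nonflat space forms}

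\noindent\emph{Proof of Theorem \ref{main}:}
Apply Lemma \ref{rational} at a point $x$ of the given leaf. If $c=-1$, the right-hand side of \eqref{sos} is negative on an open set, which is impossible. Hence $c=1$, and
$$
Q=\sum_{s=1}^p\Big(\frac{Q\,h_{\xi_s}}{nH(x)}\Big)^2.
$$
Proposition \ref{CP}(i) gives $p\geq d+1$.

The polynomial $Q$ is irreducible over $\R$, and by \eqref{sos} some $h_{\xi_s}$ is not regular along it. So $Q$ divides $\det P$ and $k\geq2$. This is the required estimate for $d=1$.

Let $d\geq2$, and let $j$ be the number of focal factors of $V=D^\perp(x)\otimes\C$. The complex bilinear forms $\<A_\xi\,\cdot,\cdot\>$ are symmetric and invariant. By Lemma \ref{count}, the complex normal vectors $\xi$ for which $h_\xi$ is regular along $Q$ form a subspace of codimension
$$
r\leq j(j+1)/2.
$$
This subspace is stable under conjugation. We may therefore choose the real orthonormal basis in \eqref{sos} so that $h_{\xi_s}$ is regular along $Q$ for $s>r$.

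Let $e\geq1$ be the least integer such that all the functions $Q^eh_{\xi_s}$ are regular along $Q$. Multiply \eqref{sos} by $Q^{2e}$ and reduce modulo $Q$. We obtain a vanishing sum of $r$ squares, not all zero, in the field of Proposition \ref{CP}(ii). Hence $r-1\geq(d+1)/2$, which gives $j(j+1)\geq d+3$, that is, $j\geq j_0$. Lemma \ref{size} now yields $k\geq j_0\lceil(d+1)/2\rceil$.

Finally, $j_0\geq2$ implies $3j_0^2/2\geq j_0(j_0+1)\geq d+3$. Thus $6k^2\geq(d+1)^2(d+3)$, and so $d<2k^{2/3}$. \qed

\section{Spherical examples}

We construct a cone whose tangent space is constant along large linear subspaces. Inside these subspaces there is enough freedom to select leaves along which the mean curvature is constant. Throughout this section $m=d+1$.

\subsection{A composition formula}

After polarization, the next lemma is a statement about Hurwitz's problem of writing a product of two sums of $m$ squares as a sum of few squares of complex bilinear forms. Hrube\v s \cite{Hr} showed that $O(m^{1.62})$ squares suffice. The bound $m^{\sqrt2+o(1)}$, which implies the lemma, is in \cite[Th.~35]{ETH}. We claim no novelty for the lemma. Since \cite{ETH} is a recent preprint, we include a derivation from textbook facts.

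\begin{lemma}\label{hurwitz}
There exist a subspace $\mathcal Z\subseteq\R^{m\times d}$ of dimension $O(m^{3/2})$ and a bilinear map $\zeta\colon\R^m\times\R^d\to\mathcal Z$ such that $\zeta(\mu,y)y=|y|^2\mu$.
\end{lemma}

\proof
It suffices to find matrices $X(y)\in\R^{m\times N}$ and $X'(y)\in\R^{N\times m}$, linear in $y\in\R^d$, such that
\begin{equation}\label{factor}
X(y)X'(y)=|y|^2I\qquad\text{and}\qquad N=O(m^{3/2}).
\end{equation}
Indeed, let $\mathcal Z$ consist of the maps $y'\mapsto X(y')z$ with $z\in\R^N$, and let $\zeta(\mu,y)$ be the one with $z=X'(y)\mu$.

We use the free boson vertex algebra $\mathcal F=\R[x_1,x_2,\dots]$, graded by $\deg x_i=i$; see \cite{Ka}. Each $y\in\mathcal F_e$ has modes $y_{(r)}\colon\mathcal F_i\to\mathcal F_{i+e-r-1}$, $r\in\mathbb Z$. They are linear in $y$ and satisfy $1_{(-1)}=I$ and
\begin{equation}\label{comm}
[y_{(r)},y'_{(s)}]=\sum_{i\geq0}\binom ri(y_{(i)}y')_{(r+s-i)}.
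\end{equation}
Define a bilinear form on $\mathcal F_e$ by $y_{(2e-1)}y'=\beta(y,y')1$. By Wick's theorem, monomials with different numbers of factors are $\beta$-orthogonal. On monomials with $l$ factors, $\beta$ is $(-1)^{e-l}$ times the form induced on the $l$-th symmetric power by
$$
\<x_i,x_j\>=\frac{(i+j-1)!}{(i-1)!\,(j-1)!}.
$$
The latter is positive definite, because $(i+j-1)!=\int_0^\infty \tau^{i+j-1}\exp(-\tau)\,d\tau$. Separating even and odd $l$, we see that $\beta$ is definite on a subspace of at least half the dimension of $\mathcal F_e$.

Put $y'=y$ and $s=2e-2-r$ in \eqref{comm}, and take the difference of order $2e-1$ in $r$. Since $y_{(i)}y=0$ for $i\geq2e$, we get
$$
\sum_{r=0}^{2e-1}(-1)^{r+1}\binom{2e-1}{r}[y_{(r)},y_{(2e-2-r)}]=\beta(y,y)I.
$$
The left-hand side is a combination of the products $y_{(2e-2-s)}y_{(s)}$ with $-1\leq s\leq2e-1$. On $\mathcal F_e$ it is therefore the composition of
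$$
\sum_{s=-1}^{2e-1}y_{(s)}\colon\mathcal F_e\to\mathcal F_0\oplus\dots\oplus\mathcal F_{2e}
$$
with a map back to $\mathcal F_e$ that is linear in $y$.

Take the least $e$ with $\dim\mathcal F_e\geq2m$. Restrict $y$ to a $d$-dimensional subspace on which $\beta$ is definite. Compose with the inclusion of, and a projection onto, an $m$-dimensional subspace of $\mathcal F_e$. Up to sign, this gives the identity in \eqref{factor} with $N\leq(2e+1)\dim\mathcal F_{2e}$. Now $\dim\mathcal F_e$ is the number of partitions of $e$, so $\log\dim\mathcal F_e\sim\pi\sqrt{2e/3}$ by the Hardy--Ramanujan formula. Hence $N\leq m^{\sqrt2+o(1)}=O(m^{3/2})$. \qed

\subsection{The cone}

Put $a=\lceil\sqrt m\,\rceil$, $l=d+2a$ and $r=1+l+m$. We identify $\R^d$ with the span of the first $d$ coordinate vectors of $\R^l$. For vectors and matrices with $r$ rows, the subscripts $0,1,2$ denote the row blocks given by $\R^r=\R\oplus\R^l\oplus\R^m$.

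Let $\mathcal P$ be the vector space of matrices
$$
S=\begin{pmatrix}\sigma&-u^t&0\\-v&bI_l&0\\-w&-Z&bI_m\end{pmatrix},
$$
where $\sigma,b\in\R$, $u,v\in\R^l$, $w\in\R^m$, and $Z\in\R^{m\times l}$ satisfies $Z|_{\R^d}\in\mathcal Z$. If $b=1$ and $q:=\sigma-u^tv\neq0$, then $S$ is invertible and
\begin{equation}\label{inverse}
S^{-1}\eta=(0,\ \eta_1,\ \eta_2+Z\eta_1)+\frac{\eta_0+u^t\eta_1}{q}\,(1,\ v,\ w+Zv).
\end{equation}
Let $\mathcal V=\mathcal P\oplus\R^{r\times a}\oplus\R^{r\times a}$, with points $(S,F,\tilde F)$. Its dimension is
\begin{equation}\label{dim}
\dim\mathcal V=2+2l+m+\dim\mathcal Z+2am+2ar=O(m^{3/2}).
\end{equation}

Choose distinct pairs $(i_s,j_s)\in\{1,\dots,a\}^2$ for $1\leq s\leq m$, and let $\pi\colon\R^{a\times a}\to\R^m$ select the corresponding entries. We define an inner product $g_0$ on $\mathcal V$. The summand $\mathcal P$ is orthogonal to the other two and has squared norm $\sigma^2+b^2+|u|^2+|v|^2+|w|^2+|Z|^2$. For the dual inner product $g_0^*$, the entries of $dF$ and $d\tilde F$ are orthonormal, except that
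\begin{equation}\label{g0}
g_0^*\big((dF_0)_{j_s},(d\tilde F_2)_{s\,i_s}\big)=\frac1{2m},\qquad1\leq s\leq m.
\end{equation}
This form is positive definite by diagonal dominance.

On the open set where $S$ is invertible, define
$$
Y(S,F,\tilde F)=\pi(\tilde F^tS^{-1}F)\in\R^m.
$$
The map $Y$ is homogeneous of degree one. Its graph $\mathcal C$ is thus a cone of codimension $m$ in the Euclidean space $\mathcal V\oplus\R^m$. Set
$$
E=S^{-1}F,\quad\tilde E=(S^t)^{-1}\tilde F,\quad\theta=dF-dS\,E,\quad\tilde\theta=d\tilde F-dS^t\tilde E.
$$
Differentiation gives
\begin{equation}\label{dY}
dY=\pi\big(d\tilde F^tE+\tilde E^tdF-\tilde E^tdS\,E\big),\qquad\Hess Y=2\pi\big(\tilde\theta^tS^{-1}\theta\big).
\end{equation}

We label the points of $\mathcal C$ by $(S,E,\tilde E)$. For fixed $(E,\tilde E)$, the position vector
$$
z=\big(S,\ SE,\ S^t\tilde E,\ \pi(\tilde E^tSE)\big)
$$
is linear in $S$. By \eqref{dY}, the tangent space of $\mathcal C$ depends only on $(E,\tilde E)$, and so does the induced metric $g=g_0+|dY|^2$ on $\mathcal V$.

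For $h\in\R^m$, let $\|h\|$ be the length of the component of $(0,h)$ normal to $\mathcal C$. This Euclidean norm also depends only on $(E,\tilde E)$. The trace of the second fundamental form of $\mathcal C$ has length $\|h\|$, where from now on $h=\tr_g\Hess Y$. By \eqref{dY},
\begin{equation}\label{h}
h_s=\tr(S^{-1}G_s),\qquad(G_s)_{\lambda\lambda'}=2g^*(\theta_{\lambda j_s},\tilde\theta_{\lambda'i_s}).
\end{equation}
The $r\times r$ matrices $G_s$ are smooth functions of $(E,\tilde E)$. Let $K\subseteq\R^l$ be the span of the columns of $E_1$ and $\tilde E_1$.

\begin{lemma}\label{columns}
Every column $\eta$ of every $G_s$ satisfies $\eta_1\in K$.
\end{lemma}

\proof
Let $\kappa\in K^\perp$, and let $e_j$ be a coordinate vector of $\R^a$. Since $\theta_1=dF_1+dv\,E_0-db\,E_1$, we have
$$
\omega:=\kappa^t\theta_1e_j=\kappa^tdF_1e_j+(E_0)_j\,\kappa^tdv.
$$
The vector $X\in\mathcal V$ that is $g_0$-dual to $\omega$ has $F_1$-component $\kappa e_j^t$ and $v$-component $(E_0)_j\kappa$. Its other components vanish. From $\tilde E_1^t\kappa=0$ we get $\tilde E^tdF(X)=0$ and $\tilde E^tdS(X)=0$. Hence $dY(X)=0$ and $\tilde\theta(X)=0$. The first equality shows that $X$ is also $g$-dual to $\omega$. The second then says that $\omega$ is $g^*$-orthogonal to all entries of $\tilde\theta$. By \eqref{h}, $\kappa^t\eta_1=0$. \qed

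\begin{lemma}\label{planes}
There is a nonempty open subset $\Omega\subset\mathcal C\cap\{b=1\}$ on which $h\neq0$, with the following property. For each $z^0\in\Omega$ there is an injective affine map $z\colon\R^d\to\mathcal C\cap\{b=1\}$, depending smoothly on $z^0$, such that $z(0)=z^0$, the pair $(E,\tilde E)$ is constant along $z$, and
\begin{equation}\label{decay}
\|h(z(y))\|^2=\frac{\|h(z^0)\|^2}{1+|y|^2}.
\end{equation}
\end{lemma}

\proof
A superscript $0$ denotes the value at $z^0$. Keep $E$, $\tilde E$ and $b=1$ fixed, and vary $S$ without changing the restrictions of $u^t$ and $Z$ to $K$. By \eqref{inverse}, \eqref{h} and Lemma \ref{columns},
\begin{equation}\label{hform}
h=\alpha+\frac1q\big(\beta+\Gamma_1v+\Gamma_2(w+Zv)\big).
\end{equation}
Here the vectors $\alpha,\beta$ and the matrices $\Gamma_1,\Gamma_2$ are polynomials in $u^0$, $Z^0$ and the entries of the $G_s$. So they are smooth functions of $z^0$ alone.

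If $E=\tilde E=0$, then $g=g_0$, and \eqref{g0} gives $\Gamma_2=I/m$ and $h=(w+Zv)/(mq)$. Thus the set of $z^0$ where $h^0\neq0$ and $\Gamma_2$ is invertible is open and nonempty. Let $\Omega$ be a small open subset of it on which the last $2a$ rows of $(E_1\ \tilde E_1)$ form an invertible matrix. On $\Omega$ we have $\R^l=\R^d\oplus K$. Let $\Pi\colon\R^l\to\R^d$ be the projection with kernel $K$.

Put $\mu=-q^0\Gamma_2^{-1}\alpha$ and define $S(y)\in\mathcal P$ by $b=1$ and
\begin{gather*}
v=v^0+y,\qquad u=u^0-q^0\Pi^ty,\qquad\sigma=\sigma^0+\<u^0,y\>-q^0\<y,\Pi v^0\>,\\
Z=Z^0+\zeta(\mu,y)\Pi,\qquad w=w^0+Ry.
\end{gather*}
The linear map $R\colon\R^d\to\R^m$ will be chosen below. The restrictions of $u^t$ and $Z$ to $K$ do not change, so \eqref{hform} applies. Moreover,
$$
q=q^0(1+|y|^2),\qquad Zv=Z^0v^0+Z^0y+\zeta(\mu,y)\Pi v^0+|y|^2\mu.
$$
The quadratic part of $qh$ is $|y|^2(q^0\alpha+\Gamma_2\mu)=0$. Hence $qh$ is affine in $y$, with constant term $q^0h^0$. Since $\Gamma_2$ is invertible, we can prescribe its linear part by choosing $R$.

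As $m=d+1$, there is a linear map $\ell\colon\R^d\to\R^m$ with
$$
\|h^0+\ell y\|^2=\|h^0\|^2(1+|y|^2).
$$
After shrinking $\Omega$, the Gram--Schmidt process makes $\ell$ smooth in $z^0$. Choose $R$ so that $qh=q^0(h^0+\ell y)$. Then the point $z(y)$ labelled by $(S(y),E,\tilde E)$ satisfies \eqref{decay}. \qed

\noindent\emph{Proof of Theorem \ref{sphere}:}
Let $m'\geq m$ and consider the cone $\mathcal C\times\R^{m'}$. We use the new factor to adjust the length of the position vector. Write $z(y)=z^0+\dot zy$ for the map of Lemma \ref{planes}. Given $\tau^0\in\R^{m'}$, put $\rho^2=|z^0|^2+|\tau^0|^2$. If $\Omega$ is small and $|\tau^0|$ is large, the quadratic form
$$
\rho^2|y|^2-|\dot zy|^2-\<z^0,\dot zy\>^2/|\tau^0|^2
$$
is positive definite. It then equals $|\ell'y|^2$ for a linear map $\ell'\colon\R^d\to(\tau^0)^\perp$, which locally can be chosen smoothly in $(z^0,\tau^0)$. Setting
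$$
\tau(y)=\Big(1-\frac{\<z^0,\dot zy\>}{|\tau^0|^2}\Big)\tau^0+\ell'y,
$$
we obtain
\begin{equation}\label{length}
|z(y)|^2+|\tau(y)|^2=\rho^2(1+|y|^2).
\end{equation}

Let $N=(\mathcal C\cap\{b=1\})\times\R^{m'}$. Fix one of these affine $d$-planes in $N$. Let $(z^0,\tau^0)$ range over a submanifold of codimension $d$ in $N$ that meets this plane transversally at its base point. By the inverse function theorem, the maps $y\mapsto(z(y),\tau(y))$, for small $y$, foliate an open subset of $N$.

Project this subset radially to the unit sphere. The image is an open subset $M^n$ of the link of $\mathcal C\times\R^{m'}$, foliated by pieces of great $d$-spheres. The tangent space of the cone is constant along the leaves, so they define a nullity distribution of $M^n$. The second fundamental form of a cone scales inversely with the distance to the vertex. Therefore \eqref{decay} and \eqref{length} give, along each leaf,
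$$
n^2H^2=\big(|z(y)|^2+|\tau(y)|^2\big)\,\|h(z(y))\|^2=\rho^2\|h(z^0)\|^2>0.
$$

The codimension is $m=d+1$ and the corank is $\dim\mathcal V+m'-m$. By \eqref{dim}, every $k\geq Cd^{3/2}$ is obtained in this way. Larger codimensions follow by composing with a totally geodesic inclusion of spheres. \qed

\section{Euclidean hypersurfaces}

The hypersurfaces of Theorem \ref{euclid} are envelopes of rotation hypersurfaces whose axes turn and whose profiles evolve by a suitable equation.
\medskip

\noindent\emph{Proof of Theorem \ref{euclid}:}
Assume first that $d<k$, and put $m=k-d-1\geq0$. For a function $\varphi(x,u)$ of $x\in\R^m$ and $u\in\R$, let $\nabla\varphi=(\varphi_i)$ be its gradient in $x$, and set
$$
W=\sqrt{1+|\nabla\varphi|^2},\quad g^{ij}=\delta_{ij}-\frac{\varphi_i\varphi_j}{W^2},\quad\Theta=1+\sum g^{ij}\varphi_{ui}\varphi_{uj}.
$$
The Cauchy--Kovalevskaya theorem provides a solution of
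\begin{equation}\label{pde}
\varphi_{uu}=-\varphi(1+\Theta),\qquad\varphi(x,0)=1-|x|^2/2,\qquad\varphi_u(x,0)=0
\end{equation}
near the origin. We work on a small neighborhood of the origin where $\varphi>0$ and $(\varphi_{ij})$ is invertible.

For $(X_1,X_2,x)\in\R^{d+1}\times\R^{d+1}\times\R^m=\R^{d+k+1}$, put
$$
U=\cos u\,X_1+\sin u\,X_2,\quad U'=-\sin u\,X_1+\cos u\,X_2,\quad\Phi=|U|-\varphi(x,u).
$$
Let $M$ be the set of $(X_1,X_2,x,u)$ with $\Phi=\Phi_u=0$, and let $f$ be the projection that forgets $u$. The equations of $M$ read
$$
U=\varphi e,\qquad U'=\varphi_ue+w,\qquad\text{where } e\in\Sf^d\text{ and }w\perp e.
$$
Thus $M$ is a manifold of dimension $d+k$, parametrized by $(x,u,e,w)$. By \eqref{pde}, on $M$ we have
\begin{equation}\label{phiuu}
\Phi_{uu}=\frac{|w|^2}{\varphi}-\varphi-\varphi_{uu}=\varphi\Big(\frac{|w|^2}{\varphi^2}+\Theta\Big)>0.
\end{equation}

Below, gradients and Hessians of $\Phi$ and $\Phi_u$ are taken in $\R^{d+k+1}$ for fixed $u$. On $M$ we have $du=-\<\operatorname{grad}\Phi_u,df\>/\Phi_{uu}$. So $f$ is an immersion, and $\operatorname{grad}\Phi$ is normal to it. In the orthonormal coordinates $(U,U',x)$,
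$$
\operatorname{grad}\Phi=(e,0,-\nabla\varphi),\qquad\operatorname{grad}\Phi_u=(w/\varphi,\,e,\,-\nabla\varphi_u).
$$
The second fundamental form for the unit normal $-\operatorname{grad}\Phi/W$ is the restriction to the tangent space of
$$
\frac1W\Big(\Hess\Phi-\frac{\operatorname{grad}\Phi_u\otimes\operatorname{grad}\Phi_u}{\Phi_{uu}}\Big).
$$
The tangential trace of $\Hess\Phi$ is $d/\varphi-\sum g^{ij}\varphi_{ij}$. The tangential part of $\operatorname{grad}\Phi_u$ has squared length $|w|^2/\varphi^2+\Theta$. Using \eqref{phiuu}, we find
$$
\tr A=\frac1W\Big(\frac{d-1}{\varphi}-\sum g^{ij}\varphi_{ij}\Big).
$$
This is independent of $w$. At $(x,u)=0$ it equals $d-1+m=k-2>0$, so we may assume that it is positive everywhere.

In the original coordinates the Gauss map is, up to sign,
$$
(\cos u\,e,\ \sin u\,e,\ -\nabla\varphi)/W.
$$
It does not depend on $w$, and it is an immersion in $(x,u,e)$ because $(\varphi_{ij})$ is invertible. Hence $\nu=d$, and the leaves are the complete affine spaces parametrized by $w$.

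Suppose that a constant vector $(a_1,a_2,a_3)$ is tangent to $f$ on an open set. There
$$
\<e,\cos u\,a_1+\sin u\,a_2\>=\<\nabla\varphi,a_3\>.
$$
Varying $e$ and then $u$ gives $a_1=a_2=0$, and varying $x$ gives $a_3=0$. So $f$ is nowhere a $1$-cylinder.

If $d\geq k$, take the product of the example of rank $k-1$ and corank $k$ with $\R^{d-k+1}$. On any open set its constant tangent vectors span only this factor, whose dimension is less than $d$. \qed

\begin{example}{\em
For $d=k-1$ there is no variable $x$, and $\varphi=\cos(\sqrt2u)$. In particular, the envelope of the cylinders $|\cos u\,X_1+\sin u\,X_2|=\cos(\sqrt2u)$ in $\R^3\times\R^3$ is a noncylindrical hypersurface with $\nu=2$ and $5H=1/\cos(\sqrt2u)$.}
\end{example}

\section{Submanifolds with constant mean curvature}

\noindent\emph{Proof of Corollary \ref{cmc}:}
The index $\nu$ is locally constant on an open dense subset, and there $\Delta_f$ is a nullity distribution (see \cite{DT}). Applying Theorem \ref{main} where $\nu>0$ gives the bounds on $\nu$. If the sectional curvature is at most $c$, then $n-\nu\leq2p$ by a theorem of Florit \cite{Fl}, and the bounds on $n$ follow. \qed

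We recall the Gauss parametrization of Dajczer and Gromoll \cite{DG}. A hypersurface of $\R^{n+1}$ with constant index $\nu=n-k$ is locally given by
$$
(x,w)\mapsto\gamma g+g_*\operatorname{grad}\gamma+w
$$
on an open subset of the normal bundle of its Gauss image $g\colon L^k\to\Sf^n$, where $\gamma\in C^\infty(L)$. On this subset the endomorphism
$$
P_w=\gamma I+\Hess\gamma-A_w
$$
is invertible, where $A_w$ is the shape operator of $g$. Up to a common sign, the nonzero principal curvatures of the hypersurface are the eigenvalues of $P_w^{-1}$.
\medskip

\noindent\emph{Proof of Theorem \ref{three}:}
Corollary \ref{cmc} gives $c=0$. We work on an open set where $\nu=n-k$ is constant, with $1\leq k\leq3$. After a homothety and a choice of orientation, $\tr P_w^{-1}=1$. In terms of the elementary symmetric functions of the eigenvalues, this reads
\begin{equation}\label{sigma}
\sigma_{k-1}(P_w)=\sigma_k(P_w).
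\end{equation}
Being polynomial in $w$, this holds for all normal vectors $w$. We claim that $g$ is totally geodesic.

The terms of degree $k$ in \eqref{sigma} give $\det A_w=0$. No $A_w$ has rank one. Indeed, if $A_w=\pm vv^t$ with $v\neq0$ and $P_{w_0}$ is invertible, then $\tr P_{w_0+tw}^{-1}$ has derivative $\pm|P_{w_0}^{-1}v|^2\neq0$ at $t=0$. This proves the claim for $k\leq2$.

Suppose that $k=3$ and that the claim fails. Then $A_w$ has rank two on a nonempty open subset $\mathcal U$ of the normal bundle. Let $e$ be a unit vector spanning $\ker A_w$. The quadratic terms of \eqref{sigma} give $\sigma_2(A_w)=\sigma_2(A_w)\<P_0e,e\>$, so
\begin{equation}\label{unit}
\<P_0e,e\>=1.
\end{equation}

The map $\mathcal U\to\R^{n+1}$ given by $(x,w)\mapsto w$ has constant rank $n-1$. The kernel of its differential is spanned by the horizontal lift of $e$. Locally its image is a submanifold of codimension two, to which $g(x)$ is normal at $w$. Along each fibre, $g$ therefore stays in a fixed plane and traces a great circle.

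Take a surface in $L^3$ transversal to $e$, lift it to $\mathcal U$, and project the fibres through the lift back to $L^3$. We obtain local coordinates $(y,\theta)$ on $L^3$ in which
$$
g=\cos\theta\,a_1(y)+\sin\theta\,a_2(y),
$$
with $a_1,a_2$ orthonormal. The $\theta$-curves are geodesics, so \eqref{unit} becomes $\gamma+\gamma_{\theta\theta}=1$. Hence
$$
\gamma=1+\gamma_1,\qquad\gamma_1=\cos\theta\,b_1(y)+\sin\theta\,b_2(y).
$$
Put $B=\gamma_1I+\Hess\gamma_1$, so that $P_0=I+B$. For $w=0$, equation \eqref{sigma} becomes
\begin{equation}\label{parity}
2+\tr B-\det B=0.
\end{equation}
The coefficients of the metric of $L^3$ are trigonometric polynomials in $\theta$ of period $\pi$, whereas $\gamma_1$ changes sign under $\theta\mapsto\theta+\pi$. For fixed $y$, the matrix of $B$ thus extends to a meromorphic function of $\theta\in\C$ with $B(\theta+\pi)=-B(\theta)$, and \eqref{parity} holds for this extension. Adding \eqref{parity} at $\theta$ and at $\theta+\pi$ gives $4=0$. This contradiction proves the claim.

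It follows that a fixed subspace of dimension $n-3$ is tangent to $f$ on an open set. Hypersurfaces of constant mean curvature are real analytic, so this subspace is tangent everywhere. Hence $f$ is locally an $(n-3)$-cylinder. \qed

\end{document}
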